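\documentclass[12pt, reqno]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fin}{\textup{fin}}
\newcommand{\spin}{\textup{spin}}
\newcommand{\diff}{\textup{Diff}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
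\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Green's kernels and the moduli group of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed spin manifold of positive scalar curvature. Under an embeddability hypothesis on $\pi_1(M)$, Xie and Yu bounded the rank of the moduli group of positive scalar curvature metrics on $M$ from below by the number of orders of nontrivial torsion elements. We give a short proof in dimensions $4k+3\geq 7$ which uses no $K$-theory, no index theorem and no hypothesis on $\pi_1(M)$. The metrics are distinguished by the flux of a divergence free current built from the Green's kernel of the Dirac operator. The diffeomorphisms must be required to preserve the spin structure: we show that the bound as originally stated, for all diffeomorphisms, is false in every odd dimension $\geq 5$. In dimensions $4k+1$, where the original argument has a further gap, we prove a modified bound.
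\end{abstract}

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $n\geq 5$ with a metric of positive scalar curvature (psc), and put $\Gamma=\pi_1(M)$. Torsion in $\Gamma$ tends to produce many inequivalent psc metrics on $M$. Botvinnik and Gilkey \cite{BG} showed this for finite $\Gamma$, using eta invariants. Piazza and Schick \cite{PS} treated arbitrary groups with torsion for $n\equiv 3\pmod 4$, using the $L^2$-rho invariant.

The concordance classes of psc metrics on $M$ form an abelian group $P(M)$ \cite{Stolz, WY}. Xie and Yu \cite{XY} defined the \emph{moduli group} $\widetilde P(M)$ as the quotient of $P(M)$ by all differences $[g]-[\psi^\ast g]$ with $\psi\in\diff(M)$. Write $N_\fin(\Gamma)$ for the number of integers $d\geq 2$ which are orders of elements of $\Gamma$.

\begin{conjecture*}[Xie--Yu]
If $n\geq 5$ is odd, then $\rank\widetilde P(M)\geq N_\fin(\Gamma)$.
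\end{conjecture*}

Their main theorem \cite[Theorem A]{XY} asserts this when $\Gamma$ is strongly finitely embeddable into Hilbert space, a condition which all finite groups satisfy. Two corrections are needed. First, the proof uses the naturality of the higher rho invariant, which requires $\psi$ to preserve the orientation and the spin structure. We denote the group of such diffeomorphisms by $\diff_\spin(M)$, and the corresponding quotient of $P(M)$ by $\widetilde P_\spin(M)$. Theorem C below shows that the statement is false without this restriction. Second, the metrics from which the proof starts do not exist when $n\equiv1\pmod 4$ (Remark \ref{rm:gap}). Thus the argument of \cite{XY} establishes the bound for $\widetilde P_\spin(M)$, in dimensions $4k+3$, under the embeddability hypothesis. We prove this result for all groups.

\begin{thma}
If $n=4k+3\geq 7$, then $\rank \widetilde P_\spin(M)\geq N_\fin(\Gamma)$.
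\end{thma}

The proof in \cite{XY} combines higher rho invariants, a $K$-theoretic Atiyah--Patodi--Singer theorem, three Pimsner--Voiculescu sequences, and the theorem of Weinberger and Yu \cite{WY} on the finite part of $K$-theory. We use none of these. Let $G$ be the Green's kernel of the Dirac operator on $\widetilde M\times\mathbb R$. For each $\gamma\neq e$, the values $G(\gamma x,x)$ define a divergence free current. We add these currents over all $\gamma$ of a given order and take the flux through $M$. The sum converges because the Lichnerowicz inequality also holds in $L^1$. The flux is invariant under $\diff_\spin(M)$ because automorphisms of $\Gamma$ preserve orders. It is invariant under psc bordism by the divergence theorem, and on lens spaces it is computed by the Euclidean Green's kernel.

The same invariant gives a bound in the other odd dimensions. Let $\mathcal A$ be the group of automorphisms of $\Gamma$ induced by lifts to $\widetilde M$ of elements of $\diff_\spin(M)$; it contains the inner automorphisms. Let $N^-(M)$ be the number of unordered pairs $\{O,O^{-1}\}$, where $O$ is an $\mathcal A$-orbit of torsion elements and $O\neq O^{-1}$.

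\begin{thmb}
If $n=4k+1\geq 5$, then $\rank\widetilde P_\spin(M)\geq N^-(M)$. In particular, the rank is at least $N_\fin(\Gamma)$ if each order $d\geq2$ occurring in $\Gamma$ is the order of an element which $\mathcal A$ does not carry to its inverse.
\end{thmb}

\begin{thmc}
For every odd $n\geq5$, the manifold $M=\mathbb{RP}^3\times S^{n-3}$ satisfies $2\widetilde P(M)=0$. Hence $\rank\widetilde P(M)=0$, although $\Gamma=\mathbb Z/2$ and $N_\fin(\Gamma)=1$.
\end{thmc}

So \cite[Theorem A]{XY} cannot be proved as printed. One reading of it remains undecided: we neither prove nor disprove the unconditional bound $\rank\widetilde P_\spin(M)\geq N_\fin(\Gamma)$ in dimensions $4k+1$. For $\Gamma=\mathbb Z/2$ it would require a concordance class of infinite order which the Dirac index does not detect.

Several ingredients come from earlier work. The scheme of transferring eta invariants from lens spaces to $M$ by surgery is that of \cite{BG, PS}, and the idea of separating torsion elements by their orders is from \cite{WY}. Our flux plays the role of Lott's delocalized eta invariant \cite{Lott}. That invariant and its higher analogues have been applied under growth or hyperbolicity assumptions on $\Gamma$ \cite{PS, PSZ}, or for sufficiently large scalar curvature \cite{WXY}. Our $L^1$ estimate is a form of Kato's inequality \cite{Kato, HSU}. Ma, Wang, Xie, Yu and Zhu \cite[Section 5]{MWXYZ} recently applied this inequality to the spinor heat kernel of a psc manifold in order to prove the vanishing of simplicial volume, and Lemma \ref{lm:L1} is the elliptic counterpart of their estimate. Currents formed from a Green's kernel are familiar from the axial anomaly and from Callias's index theorem \cite{Callias}. What we add is that together these ideas give a bordism invariant for every bounded delocalized class function on every group.

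Section \ref{sec:pre} collects the standard facts that we use. Section \ref{sec:sum} contains the $L^1$ estimates. In Section \ref{sec:flux} we define the flux and compute it for lens spaces. The three theorems are proved in Section \ref{sec:psc}.

\section{Preliminaries}\label{sec:pre}

Let $\Gamma$ be a countable group. A \emph{manifold over $\Gamma$} is a spin manifold $X$ together with a Galois $\Gamma$-covering $\widetilde X\to X$. Neither space need be connected. Metrics and spinors are pulled back to $\widetilde X$, so that $\Gamma$ acts on them. Metrics are of product form near any boundary, and $-X$ denotes $X$ with the opposite spin structure.

\subsection{The Dirac operator}\label{sec:dirac}

Let $N$ be a closed odd dimensional psc manifold over $\Gamma$. In Sections \ref{sec:pre}--\ref{sec:flux}, $X$ denotes either
\[ N\times\mathbb R\qquad\text{or}\qquad W\cup_N \big(N\times[0,\infty)\big), \]
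where $W$ is a compact psc manifold over $\Gamma$ with boundary $N$. The cylinder coordinate is $r$. Then $\widetilde X$ is complete and has bounded geometry, and its scalar curvature satisfies $\kappa\geq 4a$ for some $a>0$.

Let $S=S^+\oplus S^-$ be the spinor bundle and $\str$ its fiberwise supertrace. Clifford multiplication $c(\xi)$ is odd and skew-adjoint, with $c(\xi)^2=-|\xi|^2$. For every endomorphism $K$ of a fiber,
\begin{equation}\label{eq:str}
\str\big(c(\xi)K\big)=-\str\big(Kc(\xi)\big).
\end{equation}
The Dirac operator $D$ on $\widetilde X$ is self-adjoint with domain $\{u: u,Du\in L^2\}$, and $D^2=\nabla^\ast\nabla+\kappa/4$ (see \cite[Chapter II]{LM}). Hence $\|\nabla u\|_2^2+a\|u\|_2^2\leq\|Du\|_2^2$ on this domain, and $D$ is invertible.

Fix $\tau\in(0,1)$ smaller than the injectivity radius of $X$. For each $x\in\widetilde X$ the balls $B(\gamma x,\tau)$, $\gamma\in\Gamma$, are disjoint. Interior elliptic estimates and bounded geometry give a constant $C$, independent of $x$, such that
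\begin{equation}\label{eq:ell}
|s(x)|+|\nabla s(x)|\leq C\int_{B(x,\tau)}|s|\qquad\text{if $Ds=0$ on $B(x,\tau)$.}
\end{equation}

\subsection{The Green's kernel}

Let $G(x,y)\colon S_y\to S_x$ be the Schwartz kernel of $D^{-1}$. It is smooth off the diagonal, and
\[ G(x,y)^\ast=G(y,x),\qquad G(\alpha x,\alpha y)=\alpha\, G(x,y)\,\alpha^{-1}\quad(\alpha\in\Gamma). \]
We regard $G_y=G(\cdot,y)$ as a finite family of spinors. It is the unique solution of $DG_y=\delta_y\,\mathrm{id}$ which is square integrable outside each neighborhood of $y$. Indeed, such a solution is obtained from a compactly supported parametrix by subtracting $D^{-1}$ of the smooth error, and it is unique because $D$ is injective.

\subsection{Bordism and surgery}

We need two classical facts.
\begin{enumerate}
\item[(S1)] If $H$ is a finite group and $n$ is odd, then $\Omega_n^{\spin}(BH)$ is finite. This follows from the Atiyah--Hirzebruch spectral sequence, since $\Omega_n^\spin$ is finite for odd $n$.
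\item[(S2)] Let $M$ be a closed connected spin manifold of dimension at least $5$, regarded as a manifold over $\Gamma=\pi_1(M)$ by means of its universal covering. If a closed psc manifold $N$ is spin bordant to $M$ over $\Gamma$, then there is a psc metric $h$ on $M$ and a psc spin bordism over $\Gamma$ from $N$ to $(M,h)$.
\end{enumerate}
Statement (S2) is the surgery theorem of Gromov--Lawson and Schoen--Yau with Gajer's extension to the trace of a surgery \cite{GL, SY, Gajer}. For this form see \cite[Lemma 3.1]{BG} and \cite[Section 2.1]{PS}.

\section{Summability of the Green's kernel}\label{sec:sum}

In this section we show that $G$ is summable along the orbits of $\Gamma$, whatever the growth of $\Gamma$.

\begin{lemma}\label{lm:L1}
If $u$ is a smooth spinor on $\widetilde X$ with $u,Du\in L^2$, then $a\|u\|_1\leq\|D^2u\|_1$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ put $v=(|u|^2+\varepsilon^2)^{1/2}$ and $w=u/v$. Then $|w|\leq\min(1,|u|/\varepsilon)$. Since $v\,dv=\re\langle\nabla u,u\rangle$, we have $|dv|\leq|\nabla u|$ and
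\[ \re\langle\nabla u,\nabla w\rangle=v^{-1}\big(|\nabla u|^2-|dv|^2\big)\geq0 . \]
Let $0\leq\phi\leq 1$ be smooth with compact support. The Lichnerowicz formula and one integration by parts give
\[ \|D^2u\|_1\geq\re\int\langle D^2u,\phi w\rangle\geq a\int\phi\,\frac{|u|^2}{v}-\varepsilon^{-1}\|d\phi\|_\infty\|\nabla u\|_2\|u\|_2 . \]
By completeness we may let $\phi\uparrow1$ with $\|d\phi\|_\infty\to0$. Now let $\varepsilon\downarrow 0$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{lm:sum}
\begin{enumerate}[(1)]
\item The integral of $|G_y|$ over $\widetilde X\setminus B(y,\tau)$ and the sum $\sum_{\gamma\neq e}|G(\gamma y,y)|$ are locally bounded functions of $y$.
\item Let $X=W\cup_N(N\times[0,\infty))$, and let $G^0$ be the Green's kernel of $\widetilde N\times\mathbb R$. For $y=(z,R)\in\widetilde N\times[4,\infty)$ put
\[ E(y)=\sum_{\gamma\neq e}\big|G(\gamma y,y)-G^0(\gamma y,y)\big| . \]
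Then $E$ is bounded, and $E(z,R)\to0$ as $R\to\infty$ for each $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\phi$ be a fixed smooth function of the distance to $y$, equal to $0$ on $B(y,\tau/2)$ and to $1$ outside $B(y,\tau)$. Apply Lemma \ref{lm:L1} to $u=\phi G_y$. Here $Du=c(d\phi)G_y$ is supported in a compact annulus about $y$. Since $G$ is smooth off the diagonal, $\|D^2u\|_1$ is locally bounded in $y$. This bounds the integral. The sum is then bounded by \eqref{eq:ell}, applied on the disjoint balls $B(\gamma y,\tau)$.

(2) Let $\chi(r)$ be smooth, equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$. Consider $u=G_y-\chi G^0_y$ on $\widetilde X$. The delta functions cancel, so $Du=-c(d\chi)G_y^0$. Thus $u$ is smooth, $u$ and $Du$ are in $L^2$, and $Du=0$ outside $\{1\leq r\leq2\}$. We use \eqref{eq:ell}, then Lemma \ref{lm:L1}, and then \eqref{eq:ell} with Fubini's theorem:
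\[ E(y)\leq C\|u\|_1\leq \frac Ca\|D^2u\|_1\leq C'\int_{1\leq r\leq 2}\big(|G^0_y|+|\nabla G^0_y|\big)\leq C''\int_{0\leq r\leq3}|G_y^0| . \]
By translation invariance, the last integral is the integral of $|G^0_{(z,0)}|$ over $\{-R\leq r\leq 3-R\}$. By (1) and the compactness of $N$, this is bounded uniformly in $z$ and $R$. It tends to $0$ because it lies in the tail of a convergent integral.
\end{proof}

\section{Delocalized eta invariants as fluxes}\label{sec:flux}

In this section, $f\colon\Gamma\to\mathbb C$ is a bounded class function with $f(e)=0$.

\subsection{The current and its flux}

For $\gamma\neq e$, define a smooth $1$-form on $\widetilde X$ by
\[ J_\gamma(\xi)=\str\big(c(\xi)\,\gamma^{-1}G(\gamma x,x)\big),\qquad \xi\in T_x\widetilde X . \]

\begin{lemma}\label{lm:div}
We have $\operatorname{div}J_\gamma=0$, and $\alpha^\ast J_\gamma=J_{\alpha^{-1}\gamma\alpha}$ for $\alpha\in\Gamma$.
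\end{lemma}
\begin{proof}
Near the diagonal, $K(x,y)=\gamma^{-1}G(\gamma x,y)$ is smooth. It is annihilated by $D$ in $x$, and its adjoint is annihilated by $D$ in $y$. In an orthonormal frame this says that $\sum_i c(e_i)\nabla_i^xK=0$ and $\sum_i(\nabla^y_iK)c(e_i)=0$. By the Leibniz rule and \eqref{eq:str},
\[ \operatorname{div}J_\gamma=\sum_i\str\big(c(e_i)\nabla_i^xK\big)-\sum_i\str\big((\nabla_i^yK)c(e_i)\big)=0 . \]
The second assertion follows from the equivariance of $G$.
\end{proof}

By Lemma \ref{lm:sum}(1), the series $J_f=\sum_{\gamma\neq e}f(\gamma)J_\gamma$ converges absolutely, with locally bounded partial sums. Its sum is therefore divergence free as a distribution. It is $\Gamma$-invariant because $f$ is a class function, so it descends to $X$. On $N\times\mathbb R$ it is invariant under translations.

\begin{definition}
For a closed odd dimensional psc manifold $N$ over $\Gamma$, form $J_f$ on $N\times\mathbb R$ and put
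\[ \eta_f(N)=\int_{N\times\{0\}}J_f(\partial_r). \]
\end{definition}

This number is linear in $f$ and additive under disjoint unions.

\begin{proposition}\label{prop:bord}
If $N$ bounds a compact psc manifold $W$ over $\Gamma$, then $\eta_f(N)=0$.
\end{proposition}
\begin{proof}
Form $J_f$ on $X=W\cup_N(N\times[0,\infty))$. Choose a smooth function $\beta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Extended by $1$ over $W$, the function $\beta(r-R)$ has compact support in $X$. Since $J_f$ is divergence free,
\[ 0=\int_0^1\beta'(t)\int_{N\times\{R+t\}}J_f(\partial_r)\;dt . \]
By Lemma \ref{lm:sum}(2) and dominated convergence, the right side tends to $-\eta_f(N)$ as $R\to\infty$.
\end{proof}

Taking $W=N\times[0,1]$ gives $\eta_f(-N)=-\eta_f(N)$. Hence $\eta_f$ is an invariant of psc spin bordism over $\Gamma$.

\subsection{Lens spaces}

Let $H\subset\Gamma$ be a finite subgroup, and let $L$ be a closed psc manifold over $H$ with covering $\widetilde L$. We regard $L$ as a manifold over $\Gamma$ by means of $\Gamma\times_H\widetilde L$. This is a disjoint union of translates of $\widetilde L$, and the Green's kernel vanishes between different translates. Therefore
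\begin{equation}\label{eq:ind}
\eta_f(L)=\frac1{|H|}\sum_{\gamma\in H\setminus\{e\}}f(\gamma)\int_{\widetilde L}J_\gamma(\partial_r).
\end{equation}

Now let $n=2m-1$ with $m$ even. Multiplication by $e^{i\theta}$ on $\mathbb C^m=\mathbb R^{2m}$ lifts to
\[ U_\theta=\prod_{j=1}^m\Big(\cos\frac\theta2+\sin\frac\theta2\,c(e_{2j-1})c(e_{2j})\Big)\in\mathrm{Spin}(2m). \]
As $m$ is even, $U_{2\pi}=1$, so the circle acts on spinors. Among Clifford monomials only the one of top degree has nonzero supertrace, namely $\pm(2i)^m$. Hence $\str U_\theta^{-1}=\sigma\,(2\sin\frac\theta2)^m$, where the sign $\sigma$ does not depend on $\theta$.

Given $\gamma\in\Gamma$ of finite order $d\geq2$, let $\gamma$ act on $S^n\subset\mathbb C^m$ by $e^{2\pi i/d}$ and on spinors by $U_{2\pi/d}$. The round lens space $L_\gamma=S^n/\langle\gamma\rangle$ is then a psc manifold over $\langle\gamma\rangle$.

\begin{proposition}\label{prop:lens}
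We have $\displaystyle\eta_f(L_\gamma)=\frac{2\sigma}{d}\sum_{j=1}^{d-1}\frac{f(\gamma^j)}{\big(2\sin(\pi j/d)\big)^m}$.
\end{proposition}
\begin{proof}
Identify $S^n\times\mathbb R$ with $\mathbb R^{2m}\setminus\{0\}$, with the metric $|x|^{-2}dx^2$ and $r=\log|x|$. By conformal covariance \cite{Hitchin}, its Dirac operator is $|x|^{(n+2)/2}D_{\mathbb R^{2m}}|x|^{-n/2}$. The Euclidean fundamental solution then gives, for $|y|=1$,
\[ G(x,y)=|x|^{n/2}\,\frac{c(y-x)}{\omega\,|x-y|^{2m}},\qquad\omega=\operatorname{vol}(S^n). \]
Indeed, the right side solves $DG_y=\delta_y\,\mathrm{id}$ and decays like $e^{-n|r|/2}$ at both ends.

Let $|x|=1$, so that $\partial_r=x$. Put $\theta=2\pi j/d$ and $U=U_\theta$. From \eqref{eq:str} and $U^{-1}c(e^{i\theta}x)=c(x)U^{-1}$ we get
\[ \str\big(c(x)U^{-1}c(x)\big)=\str U^{-1},\qquad\str\big(c(x)U^{-1}c(e^{i\theta}x)\big)=-\str U^{-1}. \]
Since $|e^{i\theta}x-x|=2\sin\frac\theta2$, it follows that
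\[ J_{\gamma^j}(\partial_r)=\frac{2\str U^{-1}}{\omega\,(2\sin\frac\theta2)^{2m}}=\frac{2\sigma}{\omega\,(2\sin\frac\theta2)^{m}} . \]
Substitute this in \eqref{eq:ind}.
\end{proof}

\section{The moduli group of positive scalar curvature metrics}\label{sec:psc}

Let $M$ be a closed connected spin manifold of odd dimension $n\geq5$, with a fixed psc metric $g_M$. We regard it as a manifold over $\Gamma=\pi_1(M)$. Two psc metrics on $M$ are \emph{concordant} if they are the boundary values of a psc metric on $M\times[0,1]$.

We recall the addition of concordance classes from \cite[Section 4]{WY}. Take the connected sum of two copies of $M\times[0,1]$, and reduce its fundamental group from $\Gamma\ast\Gamma$ to $\Gamma$ by spin surgeries in the interior. The result is a manifold over $\Gamma$. Given psc metrics $g_1$ and $g_2$, it carries a psc metric with boundary
\begin{equation}\label{eq:add}
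(M,g_M)\sqcup(M,g)\sqcup-(M,g_1)\sqcup-(M,g_2)
\end{equation}
for some $g$, and one sets $[g_1]+[g_2]=[g]$. This makes the set of concordance classes into an abelian group $P(M)$ with zero $[g_M]$; see \cite[Proposition 4.1]{XYZ}.

\begin{definition}
The groups $\widetilde P(M)$ and $\widetilde P_\spin(M)$ are the quotients of $P(M)$ by the subgroups generated by the elements $[g]-[\psi^\ast g]$, where $\psi$ ranges over $\diff(M)$ and over $\diff_\spin(M)$ respectively.
\end{definition}

Theorems A and B both come from the next proposition. Recall that $\mathcal A$ is the group of automorphisms $\psi_\ast$ of $\Gamma$ defined by $\widetilde\psi\gamma=\psi_\ast(\gamma)\widetilde\psi$, where $\widetilde\psi$ is a lift of some $\psi\in\diff_\spin(M)$.

\begin{proposition}\label{prop:main}
Let $V$ be a vector space of bounded $\mathcal A$-invariant functions on $\Gamma$ which vanish at $e$. Suppose that for each nonzero $f\in V$ there is a closed psc $n$-manifold $L$ over a finite subgroup of $\Gamma$ with $\eta_f(L)\neq0$. Then $\rank\widetilde P_\spin(M)\geq\dim V$.
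\end{proposition}
\begin{proof}
For $f\in V$ put
\[ \varrho_f(g)=\eta_f(M,g)-\eta_f(M,g_M). \]
By Proposition \ref{prop:bord}, $\varrho_f(g)$ depends only on the concordance class of $g$. The same proposition, applied to \eqref{eq:add}, shows that $\varrho_f$ is a homomorphism on $P(M)$.

Let $\psi\in\diff_\spin(M)$. The isometry $\psi\colon(M,\psi^\ast g)\to(M,g)$ lifts to the spinor bundles. The resulting map of spinors over $\widetilde\psi\times\mathrm{id}_{\mathbb R}$ intertwines the Dirac operators, and it intertwines $\gamma$ with $\psi_\ast(\gamma)$. So it pulls back the current $J_{\psi_\ast(\gamma)}$ of $g$ to the current $J_\gamma$ of $\psi^\ast g$. Since $f\circ\psi_\ast=f$, we get $\varrho_f(\psi^\ast g)=\varrho_f(g)$. We thus have a linear map
\[ V\to\Hom\big(\widetilde P_\spin(M),\mathbb C\big),\qquad f\mapsto\varrho_f . \]

Suppose $f\neq 0$, and choose $L$ as in the hypothesis. By (S1), for some $q\geq1$ the disjoint union of $q$ copies of $L$ bounds a spin manifold over the finite subgroup, and hence over $\Gamma$. So $(M,g_M)\sqcup qL$ is spin bordant to $M$ over $\Gamma$. By (S2), it is psc bordant to $(M,h)$ for some $h$, and then $\varrho_f(h)=q\,\eta_f(L)\neq0$. The linear map is therefore injective. If $\widetilde P_\spin(M)$ has finite rank, that rank is the dimension of the target, and the proposition follows.
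\end{proof}

\begin{proof}[Proof of Theorem A]
For each order $d\geq2$ occurring in $\Gamma$, take the indicator function of the set of elements of order $d$. Let $V$ be the span of these functions. It has dimension $N_\fin(\Gamma)$, and its elements are bounded and invariant under all automorphisms.

Given a nonzero $f\in V$, choose $\gamma$ of least order $d$ with $f(\gamma)\neq0$. Then $f(\gamma^j)$ equals $f(\gamma)$ if $j$ is prime to $d$, and is zero otherwise. By Proposition \ref{prop:lens}, $\eta_f(L_\gamma)$ is $\sigma f(\gamma)$ times a positive number. Now apply Proposition \ref{prop:main}.
\end{proof}

The number $N_\fin(\Gamma)$ retains the following meaning for the full diffeomorphism group.

\begin{corollary}
If $n=4k+3\geq7$, then $P(M)$ contains a free abelian subgroup of rank $N_\fin(\Gamma)$ which meets each $\diff(M)$-orbit in at most $2\,|H^1(M;\mathbb Z/2)|$ points.
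\end{corollary}
\begin{proof}
Lift $N_\fin(\Gamma)$ independent elements of $\widetilde P_\spin(M)$ to $P(M)$. The subgroup which they generate meets each $\diff_\spin(M)$-orbit at most once. The index of $\diff_\spin(M)$ in $\diff(M)$ is at most the number of choices of an orientation and a spin structure.
\end{proof}

For Theorem B we replace the lens spaces by the examples of Botvinnik and Gilkey. Let $L$ be a closed psc manifold over a finite group $H$, and let $D_L$ be the Dirac operator of $\widetilde L$. For $\gamma\neq e$, let $\zeta_\gamma(L)$ be the equivariant eta invariant, that is, the value at $s=0$ of the continuation of $\Tr(\gamma\sgn(D_L)|D_L|^{-s})$. We use the following result.
\begin{enumerate}
\item[(BG)] Let $n=4k+1\geq5$, and let $f$ be a nonzero function on a finite cyclic group $H$ with $f(\gamma^{-1})=-f(\gamma)$. Then there is a closed psc $n$-manifold $L$ over $H$ with $\sum_{\gamma\neq e}f(\gamma)\zeta_\gamma(L)\neq0$.
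\end{enumerate}
This is \cite[Theorem 2.1]{BG}, in the form given in the proof of \cite[Proposition 4.1]{BZ}. It is stated there as the linear independence of twisted eta invariants. The two forms agree, because for a virtual character $f$ the sum is $|H|$ times the twisted eta invariant.

\begin{proof}[Proof of Theorem B]
Let $V$ be spanned by the functions $1_O-1_{O^{-1}}$, where $O$ runs over the $\mathcal A$-orbits of torsion elements. Then $\dim V=N^-(M)$. A nonzero $f\in V$ is nonzero on some finite cyclic subgroup $H$. Choose $L$ as in (BG). By Proposition \ref{prop:main} and \eqref{eq:ind}, it suffices to show that $\int_{\widetilde L}J_\gamma(\partial_r)=-\zeta_{\gamma^{-1}}(L)$ for $\gamma\in H\setminus\{e\}$.

On $\widetilde L\times\mathbb R$ we have $D=c(\partial_r)(\partial_r+B)$, where $B$ is $D_L$ on $S^+$ and $-D_L$ on $S^-$. (The opposite convention changes only an overall sign.) For $t>0$, the kernel of $D^{-1}c(\partial_r)=(\partial_r+B)^{-1}$ from level $0$ to level $t$ is that of $e^{-tB}1_{B>0}$. By \eqref{eq:str},
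\[ \int_{\widetilde L}\str\Big(c(\partial_r)\gamma^{-1}G\big((\gamma z,t),(z,0)\big)\Big)dz=-\Tr\big(\gamma^{-1}\sgn(D_L)e^{-t|D_L|}\big). \]
Since $\gamma$ has no fixed points, the left side is smooth up to $t=0$, where it equals $\int_{\widetilde L}J_\gamma(\partial_r)$. Taking the Mellin transform of the right side identifies this value with $-\zeta_{\gamma^{-1}}(L)$.
\end{proof}

For Theorem C we need Stolz's group $R^\spin_{n+1}(B\Gamma)$. Its elements are bordism classes of compact $(n+1)$-manifolds over $\Gamma$ with a psc metric on the boundary, and the negative of a class is given by the opposite spin structure. By \cite[Theorem 1.1]{Stolz} and \cite[Proposition 4.1]{XYZ}, the map
\begin{equation}\label{eq:stolz}
P(M)\to R^\spin_{n+1}(B\Gamma),\qquad[g]\mapsto\big[M\times[0,1];\,g_M,\,g\big],
\end{equation}
is an isomorphism of groups.

\begin{proof}[Proof of Theorem C]
Changing $g_M$ translates \eqref{eq:stolz} by a constant, which does not affect the differences $[g]-[\psi^\ast g]$. So we may take $g_M$ to be the product of the round metrics on $M=\mathbb{RP}^3\times S^{n-3}$. Let $\psi$ be the identity on $\mathbb{RP}^3$ times a reflection of $S^{n-3}$. It preserves $g_M$ and the covering. It carries the spin structure of $M$ to the opposite one, because $S^{n-3}$ has just one spin structure for each orientation. Hence $\psi\times\mathrm{id}$ identifies
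\[ \big(M\times[0,1];\,g_M,\,\psi^\ast g\big)\quad\text{with}\quad-\big(M\times[0,1];\,g_M,\,g\big). \]
By \eqref{eq:stolz}, $[\psi^\ast g]=-[g]$ for every psc metric $g$. Therefore $2[g]=[g]-[\psi^\ast g]$ vanishes in $\widetilde P(M)$.
\end{proof}

\begin{remark}\label{rm:gap}
The proof in \cite{XY} starts from psc metrics $h_\gamma$ whose relative higher index with respect to $g_M$ is $[p_\gamma]\in K_0(C^\ast_{\max}\Gamma)$, where $p_\gamma$ is the averaging projection of the finite group $\langle\gamma\rangle$. No such metric exists if $n=4k+1$. Indeed, the trivial representation sends $[p_\gamma]$ to $1$, and it sends the relative higher index to the ordinary Dirac index on $M\times\mathbb R$. In dimension $4k+2$ that index is zero, because complex conjugation exchanges $S^+$ and $S^-$. The metrics are taken from \cite{WY}, and an error in the underlying \cite[Proposition 4.4]{WY} was pointed out in \cite{XYZ}.

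For $\Gamma=\mathbb Z/2$, no other choice of metrics can repair the index argument. The real index takes values in $KO_{4k+2}(\mathbb R[\mathbb Z/2])$, which is finite. So $\rank\widetilde P_\spin(M)\geq1$ would give an element of infinite order in the kernel of the index map on $R^\spin_{4k+2}(B\mathbb Z/2)$. We do not know whether such an element exists.
\end{remark}

\end{document}
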